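\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\PG}{\operatorname{PG}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\tr}{\operatorname{tr}}

\title{Arcs with many points on a conic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An arc in $\PG(2,q)$, $q$ odd, shares at most $(q+3)/2$ points with a conic that does not contain it. The problem of determining the arcs that attain this bound goes back to Segre. We solve it in all sufficiently large characteristics, where we show that such an arc has at most two points off the conic. In arbitrary odd characteristic, every example with three or more points off the conic is obtained from one of finitely many arcs by an explicit lifting. In large characteristic we also find the exact maximum size of an arc that has at least $q^{1-\delta}$ points on a conic without being contained in it.
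\end{abstract}

\maketitle

\section{Introduction}

In what follows, $q$ denotes a power of an odd prime $p$, and $\C$ denotes a nondegenerate conic in $\PG(2,q)$. An \emph{arc} is a set of points no three of which are collinear, and it is \emph{complete} if it lies in no larger arc. Since $q$ is odd, an arc has at most $q+1$ points. We refer to \cite{Hi98} for the basic theory.

A point off $\C$ lies on at most $(q+3)/2$ lines that meet $\C$. Hence an arc $K\not\subset\C$ has at most $(q+3)/2$ points on $\C$, and we call $K$ \emph{extremal} if equality holds. Taking half of a conic and adding a few points is the classical way to construct complete arcs, and is due to Segre and Lombardo-Radice \cite{LR56,S67}. It leads to the problem of determining the extremal arcs, and in particular the number of points that they can have off $\C$. See \cite{GL21,KS03,KS10,P92} for the history.

Extremal arcs with one or two points off $\C$ are plentiful, while few are known with more. There are examples with four such points for $q=13,17$ and with three for $q=19,27,43,59$. Those for $q=19,43$ are due to Pellegrino, and those for $q=17,27,59$ to Korchm\'aros and Sonnino; see \cite{KS10}. In the other direction, Korchm\'aros and Sonnino \cite{KS03} showed that there are at most four points off $\C$ when $(q+1)/2$ is prime. We are not aware of an earlier bound that holds for all $q$ and is independent of $q$. Our first result gives such a bound, and it gives the optimal one in large characteristic.

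\begin{thm}\label{thm:main}
There is an absolute constant $r_0$ with the following property. If $p>r_0$, or if $q>r_0$ and $q\equiv1\pmod4$, then every extremal arc in $\PG(2,q)$ has at most two points off $\C$. For every odd $q$, an extremal arc has at most $r_0+1$ points off $\C$.
\end{thm}

The extremal arcs with at most two points off $\C$ can be listed explicitly (Section~\ref{subsec:two}), so Theorem~\ref{thm:main} completes the classification for these $q$.

Some restriction on $q$ is necessary. Korchm\'aros and Sonnino \cite{KS10} proved that if $r\equiv3\pmod4$, then an example with three points off the conic in $\PG(2,r)$ yields one in $\PG(2,r^n)$ for each odd $n$. We show that odd-degree extensions account for all examples but finitely many. To state this, take $\C$ to be defined over $\F_p$ and identify it with the projective line $\Omega_q=\F_q\cup\{\infty\}$. Each point off $\C$ is then identified with the involution of $\PGL(2,q)$ obtained by projecting $\C$ from that point (Section~\ref{subsec:inv}).

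\begin{defn}\label{defn:lift}
Let $q=r^n$ with $n\geq3$ odd. Let $K_0$ be an arc of $\PG(2,r)$ whose points off $\C$ all lie in $\PGL(2,r)\setminus\PSL(2,r)$. Each orbit of $\PGL(2,r)$ on $\Omega_q\setminus\Omega_r$ splits into two orbits of $\PSL(2,r)$. A \emph{lift} of $K_0$ is obtained by choosing one of the two in each case and adding the chosen points to $K_0$.
\end{defn}

\begin{thm}\label{thm:lift}
Let $q>r_0$, and let $K$ be an extremal arc in $\PG(2,q)$ with at least three points off $\C$. Then $q=r^n$, where $n\geq3$ is odd, $r\equiv3\pmod4$ and $r\leq r_0$. Moreover, up to a projectivity preserving $\C$, the arc $K$ is a lift of an extremal arc of $\PG(2,r)$.
\end{thm}

Conversely, all such lifts are extremal arcs (Lemma~\ref{lem:lift}). We have not computed $r_0$, and we do not determine the finitely many examples with $q\leq r_0$. The examples above show that $r_0\geq59$.

We next allow far fewer points on the conic and ask how large the whole arc can be. The answer depends on the arithmetic of $q=p^h$. If $h$ has an odd prime factor, let $\ell$ be the least one and put
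$$
M(q)=\frac{q+q^{1/\ell}}{2}+1.
$$
If $h$ is a power of $2$ (including $h=1$), put
$$
M(q)=\begin{cases}
(q+9)/2 & \text{if } q\equiv 23\pmod{24},\\
(q+5)/2 & \text{if } q+1 \text{ is a power of } 2,\\
(q+7)/2 & \text{otherwise.}
\end{cases}
$$

\begin{thm}\label{thm:size}
There are absolute constants $\delta>0$ and $p_0$ such that the following holds whenever $p>p_0$. Among the arcs $K\not\subset\C$ of $\PG(2,q)$ with $|K\cap\C|\geq q^{1-\delta}$, the largest have exactly $M(q)$ points.
\end{thm}

For instance, if $p$ is a large prime, then an arc in $\PG(2,p)$ with more than $(p+9)/2$ points either lies on a conic or meets every conic in fewer than $p^{1-\delta}$ points. A hypothesis on $|K\cap\C|$ cannot be omitted, since elliptic cubics carry arcs of size about $q/2+\sqrt q$ (see \cite{V87}). General criteria for an arc to lie on a conic, such as those of Ball and Lavrauw \cite{BL18}, concern arcs whose size is close to $q$. One step in the proof of Theorem~\ref{thm:size} holds in every odd characteristic, and we record it separately.

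\begin{thm}\label{thm:onoff}
There is an absolute constant $\delta>0$ such that, for all sufficiently large odd $q$, every arc $K$ in $\PG(2,q)$ satisfies
$$
\min\{|K\cap\C|,\,|K\setminus\C|\}<q^{1-\delta}.
$$
\end{thm}

The idea behind the proofs is as follows. If $K$ contains about half of $\C$, then each involution in $K\setminus\C$ nearly exchanges $K\cap\C$ with its complement in $\C$. Short words of even length in these involutions therefore nearly preserve $K\cap\C$. By Helfgott's growth theorem \cite{H08} and its extensions, this is possible only if the involutions generate a small group, and the small groups can be examined by hand. The proof of Theorem~\ref{thm:onoff} follows the method of Bourgain and Gamburd \cite{BG08}, including the multiplicity argument of Sarnak and Xue \cite{SX91}. That method was applied to incidence geometry by Bourgain \cite{B12}.

\subsection*{Outline of the paper}
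Section~\ref{sec2} translates arcs into the language of involutions and states the results that we quote. Section~\ref{sec3} contains two estimates for $|K\cap\C|$, the first of which is Theorem~\ref{thm:onoff}. Extremal arcs are treated in Section~\ref{sec4}, where Theorems~\ref{thm:main} and~\ref{thm:lift} are proved. Theorem~\ref{thm:size} is proved in Section~\ref{sec5}.

\section{Background}\label{sec2}

We write $\Omega=\Omega_q$, $G=\PGL(2,q)$ and $L=\PSL(2,q)$.

\subsection{Points as involutions}\label{subsec:inv}

The following model is classical. We regard $\PG(2,q)$ as the projective plane of $2\times2$ matrices of trace zero over $\F_q$, and we take $\C$ to be the conic $\det=0$. A point of $\C$ is a nilpotent matrix. It is determined by its kernel, which equals its image, and this identifies $\C$ with $\Omega$. The remaining points are precisely the involutions of $G$. Conjugation by an element of $G$ is a projectivity that preserves $\C$.

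\begin{lem}\label{lem:dict}
Let $\sigma,\tau,\upsilon$ be distinct involutions of $G$, and let $x,y\in\Omega$.
\begin{enumerate}
\item The line joining $x$ and $y$ (the tangent, if $x=y$) contains $\sigma$ if and only if $\sigma x=y$.
\item The points of $\C$ on the line joining $\sigma$ and $\tau$ are the fixed points of $\sigma\tau$.
\item The line joining $\sigma$ and $\tau$ is determined by the product $\sigma\tau$. It contains $\upsilon$ if and only if $\sigma\tau\upsilon$ is an involution.
\end{enumerate}
\end{lem}

\begin{proof}
View $x$ and $y$ as one-dimensional subspaces of $\F_q^2$. The inclusion $Nx\subset y$ is one linear condition on the matrix $N$, and a nilpotent matrix with kernel $z$ satisfies it exactly when $z\in\{x,y\}$. This proves (1). By (1), the point $x$ is collinear with $\sigma$ and $\tau$ exactly when $\sigma x=\tau x$, which proves (2). Finally, the square of a matrix of trace zero is scalar. Thus $\tr(N_1N_2N_3)$ is an alternating trilinear form on the three-dimensional space of such matrices. It is nonzero, so it vanishes exactly on the dependent triples. This proves (3).
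\end{proof}

For a point set $K\not\subset\C$, we use the notation
$$
A=K\cap\C\subset\Omega,\qquad \Sigma=K\setminus\C\subset G,\qquad s=|\Sigma|,\qquad H=\langle\Sigma\rangle.
$$
By Lemma~\ref{lem:dict}, $K$ is an arc if and only if the following three conditions hold:
\begin{itemize}
\item[(A1)] for each $\sigma\in\Sigma$, every orbit of $\sigma$ on $\Omega$ contains at most one point of $A$;
\item[(A2)] for distinct $\sigma,\tau\in\Sigma$, the product $\sigma\tau$ fixes no point of $A$;
\item[(A3)] no product of three distinct elements of $\Sigma$ is an involution.
\end{itemize}
In particular, $\Sigma$ contains at most two reflections of any dihedral subgroup of $G$.

\begin{lem}\label{lem:full}
Let $K$ be an arc and let $\sigma\in\Sigma$. If every orbit of $\sigma$ meets $A$, then $\sigma\tau$ has no fixed point for any $\tau\in\Sigma\setminus\{\sigma\}$.
\end{lem}

\begin{proof}
Every line through $\sigma$ that meets $\C$ contains a point of $A$, so it cannot contain $\tau$. Now apply Lemma~\ref{lem:dict}(2).
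\end{proof}

\subsection{Subgroups of $\PGL(2,q)$}

We use the following standard facts without further comment. An element of $G$ without fixed points lies in a cyclic group of order $q+1$. This group acts regularly on $\Omega$, and its normalizer is dihedral of order $2(q+1)$. An element with a fixed point has order $p$ or order dividing $q-1$, and a subgroup of order prime to $p$ that fixes a point is cyclic. An involution has either no fixed point or two, and in the second case it is determined by them. An involution with fixed points lies in $L$ if and only if $q\equiv1\pmod4$, and one without fixed points lies in $L$ if and only if $q\equiv3\pmod4$. Finally, $G$ contains a copy of $S_4$.

\begin{thm}[Dickson \cite{D01}; see also \cite{COT06}]\label{thm:Dickson}
Every subgroup of $G$ is of one of the following types:
\begin{enumerate}
\item it fixes a point of $\Omega$;
\item it is cyclic or dihedral (including the Klein four-group);
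\item it is isomorphic to $A_4$, $S_4$ or $A_5$;
\item it is conjugate in $G$ to $\PSL(2,r)$ or $\PGL(2,r)$, where $\F_r\subset\F_q$ and $r\geq5$.
\end{enumerate}
\end{thm}

Note that $H$ is never isomorphic to $A_4$, which is not generated by involutions.

\subsection{Growth in $\PSL(2,r)$}

The next theorem is due to Helfgott \cite{H08} for prime fields and to Dinai \cite{D11} in general. It is also a special case of \cite{BGT11,PS16}.

\begin{thm}\label{thm:growth}
There is an absolute constant $\varepsilon>0$ with the following property. Let $r\geq5$ be a prime power, and let $Y$ be a symmetric generating set of $\PSL(2,r)$ containing the identity. Then $Y^3=\PSL(2,r)$ or $|Y^3|\geq|Y|^{1+\varepsilon}$.
\end{thm}

Applying the theorem to $Y,Y^3,Y^9,\dots$, we reach the whole group after $O(\log\log r)$ steps. Hence
\begin{equation}\label{eq:diam}
Y^k=\PSL(2,r)\quad\text{for some } k\leq(\log r)^{O(1)}.
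\end{equation}

For a subset $X$ of a finite group, let $E(X)$ be the number of solutions of $x_1x_2=x_3x_4$ with all $x_i\in X$. We need Tao's noncommutative Balog--Szemer\'edi--Gowers theorem in the following form.

\begin{thm}[{\cite[Section 5]{T08}}]\label{thm:BSG}
There is an absolute constant $c\geq1$ with the following property. If $X$ is nonempty, $R\geq2$ and $E(X)\geq|X|^3/R$, then there are a symmetric set $Y$ containing the identity and a group element $g$ such that
$$
|Y^3|\leq R^c|X|\quad\text{and}\quad |X\cap gY|\geq R^{-c}|X|.
$$
\end{thm}

\section{Upper bounds on $|K\cap\C|$ assuming $K\not\subset\C$}\label{sec3}

We give two estimates. The first is useful when $\Sigma$ is large, and the second when $A$ is close to half of the conic.

\subsection{Proof of Theorem~\ref{thm:onoff}}

\begin{proof}[Proof of Theorem~\ref{thm:onoff}]
Put $\eta=\min\{1/10,\varepsilon/4\}/c$ and $\delta=\eta/20$. Assume that $q$ is large and that $s\geq q^{1-\delta}$. Choose a subset $\Sigma'\subset\Sigma$ that lies in one coset of $L$ and has size $m\geq s/2$. Note that $m\leq q+1$. Let
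$$
X=\{\sigma\tau:\sigma,\tau\in\Sigma',\ \sigma\neq\tau\}\subset L,
$$
and let $w(g)$ be the number of ordered pairs of distinct elements of $\Sigma'$ with product $g$. By Lemma~\ref{lem:dict}(3), the product determines the line through the pair, and therefore the unordered pair. Thus $w\leq2$, and $q^{1.9}\leq|X|\leq m^2$.

We first show that a coset $gH_0$ of a proper subgroup $H_0$ of $L$ contains at most $q^{3/2}$ elements of $X$. If $H_0$ fixes no point, then $|H_0|\leq q^{3/2}$ by Theorem~\ref{thm:Dickson}. Suppose that $H_0$ fixes $x$. If $\sigma\tau\in gH_0$, then $\sigma$ lies on the line joining $\tau x$ and $gx$. There are at most two such $\sigma$ for each $\tau$, so $|X\cap gH_0|\leq2m\leq q^{3/2}$.

Next we claim that
\begin{equation}\label{eq:energy}
E(X)\leq q^{-\eta}|X|^3.
\end{equation}
Otherwise, apply Theorem~\ref{thm:BSG} in $L$ with $R=q^\eta$. Since $R^c\leq q^{1/10}$, we get $|X\cap gY|\geq q^{1.8}$, so $Y$ generates $L$ by the previous paragraph. Also $|Y^3|\leq q^{1/10}(q+1)^2<|L|$. Theorem~\ref{thm:growth} now gives $|Y^3|\geq q^{\varepsilon}|Y|$. On the other hand, $|Y^3|\leq R^{2c}|Y|\leq q^{\varepsilon/2}|Y|$. This contradiction proves \eqref{eq:energy}.

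Let $\rho$ be the representation of $G$ on the complex functions on $\Omega$ with sum zero. It has dimension $q$, and its restriction to $L$ is irreducible because $L$ is $2$-transitive. Consider the self-adjoint operators
$$
T=\frac1m\sum_{\sigma\in\Sigma'}\rho(\sigma),\qquad W=\sum_{g\in X}w(g)\rho(g),
$$
which satisfy $T^2=m^{-1}I+m^{-2}W$. Plancherel's formula on $L$, applied to the convolution $w*w$, gives
$$
q\|W\|^4\leq q\|W^2\|_{\mathrm{HS}}^2\leq|L|\sum_{g\in L}(w*w)(g)^2\leq16q^3E(X)\leq16q^{3-\eta}m^6.
$$
Since $m\geq q^{1-\delta}/2$ and $\eta=20\delta$, it follows that
$$
\|T\|^2\leq m^{-1}+2q^{1/2-\eta/4}m^{-1/2}\leq m^{-1}+3q^{-9\delta/2}\leq q^{-4\delta}.
$$
By (A1), the set $A\cap\sigma A$ consists of fixed points of $\sigma$, for each $\sigma\in\Sigma'$. Splitting the indicator function of $A$ into a constant and a function with sum zero, we obtain
$$
2\geq\frac1m\sum_{\sigma\in\Sigma'}|A\cap\sigma A|\geq\frac{|A|^2}{q+1}-q^{-2\delta}|A|.
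$$
For large $q$, this forces $|A|<q^{1-\delta}$.
\end{proof}

\subsection{Arcs containing about half of the conic}

For an arc $K\not\subset\C$, define
$$
e=q+5-2|A|.
$$
Thus $e\geq2$, with equality exactly when $K$ is extremal. Let $\phi:\Omega\to\{\pm1\}$ be equal to $1$ on $A$ and to $-1$ elsewhere. A \emph{sign character} is a homomorphism $H\to\{\pm1\}$ that maps every element of $\Sigma$ to $-1$.

\begin{prop}\label{prop:walk}
There is an absolute constant $C$ such that the following statements hold for every arc $K\not\subset\C$.
\begin{enumerate}
\item If there is no sign character, then $q+1\leq|H|e$.
\item Suppose that $\PSL(2,r)\leq H\leq\PGL(2,r)$ with $r\geq5$. If $O\subset\Omega$ is an $H$-invariant set on which $\PSL(2,r)$ is transitive, then $|O|\leq C(\log r)^Ce$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\sigma\in\Sigma$. At least $|A|-2$ points of $A$ are moved by $\sigma$, and by (A1) their images lie outside $A$. Hence $\phi(\sigma x)=-\phi(x)$ for all but at most $q+1-2(|A|-2)=e$ points $x$. By induction, if $g$ is a product of $k$ elements of $\Sigma$, then
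\begin{equation}\label{eq:walk}
\#\{x\in\Omega:\phi(gx)\neq(-1)^k\phi(x)\}\leq ke.
\end{equation}

(1) If there is no sign character, then the Cayley graph of $H$ with respect to $\Sigma$ is not bipartite. It therefore has a cycle of odd length $k\leq|H|$. Apply \eqref{eq:walk} with $g=1$.

(2) The products $\sigma\tau$ with $\sigma,\tau\in\Sigma$ generate a subgroup $H^+$ of index at most $2$ in $H$. Since $\PSL(2,r)$ is perfect, it lies in $H^+$, and it has index at most $2$ there. By Schreier's lemma, $\PSL(2,r)$ is generated by words in $\Sigma$ of even length at most $6$. By \eqref{eq:diam}, every $g\in\PSL(2,r)$ is then a word in $\Sigma$ of even length at most $\Lambda$, where $\Lambda\leq 6(\log r)^{O(1)}$. For each such $g$, inequality~\eqref{eq:walk} gives
$$
\sum_{x\in O}\phi(gx)\phi(x)\geq|O|-2\Lambda e.
$$
Put $S=\sum_{x\in O}\phi(x)$. By transitivity, the average of the left side over $g\in\PSL(2,r)$ is $S^2/|O|$. For any $\sigma\in\Sigma$, the points $x\in O$ with $\phi(\sigma x)=-\phi(x)$ cancel in pairs in $S$, so $|S|\leq e$. Since also $|S|\leq|O|$, we have $S^2/|O|\leq e$. Therefore $|O|\leq(2\Lambda+1)e$.
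\end{proof}

\section{Applications to extremal arcs}\label{sec4}

\subsection{Extremal arcs with at most two points off the conic}\label{subsec:two}

An involution has $(q+3)/2$ orbits on $\Omega$ if it has fixed points, and $(q+1)/2$ otherwise. By (A1), an extremal arc therefore has the following property:
\begin{itemize}
\item[(E)] each $\sigma\in\Sigma$ has two fixed points, both in $A$, and it exchanges the rest of $A$ with $\Omega\setminus A$.
\end{itemize}
In particular, the extremal arcs with $s=1$ consist of an involution with fixed points together with one point from each of its orbits. Extremal arcs with $s=2$ also appear in the earlier literature \cite{KS03,KS10,P92}. We give the description that we need.

\begin{prop}\label{prop:two}
Let $\sigma$ and $\tau$ be distinct involutions, and let $n$ be the order of $\sigma\tau$. There is an extremal arc with $\Sigma=\{\sigma,\tau\}$ if and only if $\sigma$ and $\tau$ have fixed points and $n$ is an odd divisor of $q+1$. In this case there are exactly $2^{(q+1)/(2n)-1}$ such arcs. Pairs of this kind exist if and only if $q+1$ is not a power of $2$.
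\end{prop}

\begin{proof}
Each of the two conditions in the first assertion implies that $\sigma$ and $\tau$ have fixed points and that $\sigma\tau$ has none; for the first condition, use (E) and Lemma~\ref{lem:full}. So we may assume this. Then $n\mid q+1$, and $\langle\sigma\tau\rangle$ acts freely on $\Omega$.

Form a graph on $\Omega$ by joining two distinct points whenever $\sigma$ or $\tau$ exchanges them. Its components are the orbits of the dihedral group $\langle\sigma,\tau\rangle$. An orbit containing a fixed point of $\sigma$ or $\tau$ is a path with $n$ vertices whose ends are such fixed points. There are four fixed points, and so two paths. The other $(q+1)/(2n)-1$ components are cycles of length $2n$.

Condition (A2) holds automatically. Hence $A\cup\{\sigma,\tau\}$ is an extremal arc exactly when (E) holds, that is, when $A$ contains the four ends of the paths and exactly one vertex of each edge. This is possible exactly when $n$ is odd. There is then one choice on each path and there are two on each cycle.

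Finally, let $n>1$ be an odd divisor of $q+1$, and let $t$ have order $n$ in a regular cyclic subgroup of $G$. In the dihedral normalizer of that subgroup, the stabilizer of a point is generated by a reflection $\sigma$. Since $n$ is odd, $\tau=\sigma t$ is conjugate to $\sigma$, so it also has fixed points.
\end{proof}

\subsection{Lifts}

Let $q=r^n$ with $n\geq3$ odd. A polynomial of degree $1$ or $2$ over $\F_r$ has no root in $\F_q\setminus\F_r$. Consequently,
\begin{itemize}
\item[(F)] $\PGL(2,r)$ acts freely on $\Omega\setminus\Omega_r$, and no line defined over $\F_r$ meets $\Omega\setminus\Omega_r$.
\end{itemize}
This justifies the splitting of orbits in Definition~\ref{defn:lift}.

\begin{lem}\label{lem:lift}
A lift of $K_0$ is an arc with $|K_0|+(q-r)/2$ points. If $r\equiv3\pmod4$, then every extremal arc of $\PG(2,r)$ can be lifted, and its lifts are extremal.
\end{lem}

\begin{proof}
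Let $A'$ be the set of the $(q-r)/2$ added points. By (F), a line through two points of $K_0$ misses $A'$. A line through two points of $A'$ contains no third point of $\C$. It also contains no involution $\sigma\in K_0$, since $\sigma\notin\PSL(2,r)$ implies $\sigma A'\cap A'=\emptyset$. Thus the lift is an arc.

If $K_0$ is extremal, then its involutions have fixed points in $\Omega_r$, so they lie outside $\PSL(2,r)$ when $r\equiv3\pmod4$. The lift has $(r+3)/2+(q-r)/2=(q+3)/2$ points on $\C$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} and Theorem~\ref{thm:lift}}

Fix $r_0\geq120$ so large that $r+1>2C(\log r)^C$ for all $r>r_0$, where $C$ is the constant in Proposition~\ref{prop:walk}.

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
We have $e=2$ and $s\geq3$. For distinct $\sigma,\tau\in\Sigma$, the arc $A\cup\{\sigma,\tau\}$ is extremal. By Lemma~\ref{lem:full} and Proposition~\ref{prop:two}, the product $\sigma\tau$ has no fixed point and has odd order. In particular, $\sigma$ and $\tau$ are conjugate in $H$ and do not commute. We go through the cases of Theorem~\ref{thm:Dickson}.

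The group $H$ does not fix a point, and it is not cyclic. It is not dihedral either, since $\Sigma$ would consist of at least three reflections. If $H\cong A_5$, then there is no sign character, and Proposition~\ref{prop:walk}(1) gives $q+1\leq120$, contrary to $q>r_0$.

Suppose that $H\cong S_4$. Double transpositions commute with each other, so $\Sigma$ consists of transpositions, any two of which overlap. No three of them lie in a copy of the dihedral group $S_3$. We may therefore assume that $\Sigma$ consists of $\alpha=(12)$, $\beta=(13)$ and $\gamma=(14)$. Let $x$ be a fixed point of $\gamma$. Since $\alpha\beta\alpha=(23)$ commutes with $\gamma$, the point $y=\alpha\beta\alpha x$ is also fixed by $\gamma$. By (E), both $x$ and $y$ lie in $A$. Neither is fixed by $\alpha$, because $\alpha\gamma$ has no fixed point. Hence $\alpha x$ and $\alpha y$ lie outside $A$. But $\alpha y=\beta(\alpha x)$, and $\beta$ maps $\Omega\setminus A$ into $A$. This is a contradiction.

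After conjugation, we are left with $\PSL(2,r)\leq H\leq\PGL(2,r)$, where $q=r^n$ and $r\geq5$. In particular, $\Sigma\subset\PG(2,r)$. Proposition~\ref{prop:walk}(2) with $O=\Omega_r$ gives $r\leq r_0$, so $n>1$. Every element of $\PGL(2,r)$ has a fixed point over $\F_{r^2}$, while $\sigma\tau$ has none over $\F_q$. Thus $n$ is odd, and (F) applies.

By (E) and (F), we have $\phi(\sigma x)=-\phi(x)$ for all $\sigma\in\Sigma$ and all $x\in\Omega\setminus\Omega_r$. It follows that there is a sign character $\chi$, and that
$$
\phi(gx)=\chi(g)\phi(x)\qquad(g\in H,\ x\in\Omega\setminus\Omega_r).
$$
Since $\PSL(2,r)$ is perfect, $H=\PGL(2,r)$ and $\ker\chi=\PSL(2,r)$. Therefore $K$ is a lift of $K_0=K\cap\PG(2,r)$. The arc $K_0$ has $(q+3)/2-(q-r)/2=(r+3)/2$ points on $\C$, so it is extremal. Finally, the involutions in $\Sigma$ have fixed points in $\Omega_r$ and lie outside $\PSL(2,r)$. Hence $r\equiv3\pmod4$.
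\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $s\geq3$. If $q>r_0$, then Theorem~\ref{thm:lift} gives $p\leq r\leq r_0$ and $q\equiv3\pmod4$. This proves the first assertion. Whether or not $q>r_0$, the set $\Sigma$ is an arc in a plane of odd order at most $r_0$, so $s\leq r_0+1$.
\end{proof}

\begin{rem}
For the values of $q$ in the first assertion of Theorem~\ref{thm:main}, all the arcs in Proposition~\ref{prop:two} are complete. An extremal arc with one point off $\C$ is complete unless it is contained in one of them.
\end{rem}

\section{Applications to the maximum size of an arc}\label{sec5}

\subsection{Constructions}

We begin with an observation about $S_4$.

\begin{lem}\label{lem:S4}
If $8\mid q+1$, then no involution in a subgroup $S_4$ of $G$ has a fixed point.
\end{lem}

\begin{proof}
An element of order $4$ lies in a cyclic group of order $q+1$. It is therefore a square, and so it lies in $L$. The elements of order $4$ generate $S_4$, so $S_4\leq L$. Since $q\equiv3\pmod4$, the involutions of $L$ have no fixed points.
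\end{proof}

\begin{prop}\label{prop:construct}
For every odd $q$, there is an arc $K\not\subset\C$ with $|K|=M(q)$ and $|K\cap\C|\geq q/3$.
\end{prop}

\begin{proof}
Extremal arcs of size $(q+5)/2$ always exist. Those of size $(q+7)/2$ exist when $q+1$ is not a power of $2$, by Proposition~\ref{prop:two}.

Suppose that $24\mid q+1$, and take a subgroup $S_4$ of $G$. It acts freely on $\Omega$, by Lemma~\ref{lem:S4} and because $3\nmid q(q-1)$. Let $A$ consist of one $A_4$-orbit from each $S_4$-orbit, and let
\begin{equation}\label{eq:square}
\Sigma=\{(12),(23),(34),(14)\}.
\end{equation}
Conditions (A1) and (A2) are clear. Condition (A3) holds because a product of three distinct elements of $\Sigma$ is a $4$-cycle. We obtain an arc of size $(q+1)/2+4=(q+9)/2$.

Finally, suppose that $q=r^\ell$ with $\ell\geq3$ odd, and let $\nu$ be a nonsquare in $\F_r$. Let $K_0$ be the set of points
$$
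N=\begin{pmatrix}x&y\\z&-x\end{pmatrix}\in\PG(2,r)\quad\text{with}\quad\det N=\nu z^2.
$$
This is the nondegenerate conic $x^2+z(y+\nu z)=0$, so it is an arc with $r+1$ points. Its point with $z=0$ lies on $\C$. The other $r$ points have nonsquare determinant, and hence lie in $\PGL(2,r)\setminus\PSL(2,r)$. By Lemma~\ref{lem:lift}, a lift of $K_0$ is an arc of size $(q+r)/2+1$. It has more than $(q-r)/2\geq q/3$ points on $\C$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:size}}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
Take $\delta$ from Theorem~\ref{thm:onoff}, and let $p_0\geq r_0$ be sufficiently large. In view of Proposition~\ref{prop:construct}, only the upper bound remains. Let $K\not\subset\C$ be an arc with $|A|\geq q^{1-\delta}$. Since $M(q)\geq(q+5)/2$, we may assume that $|K|\geq(q+5)/2$. Together with Theorem~\ref{thm:onoff}, this gives
\begin{equation}\label{eq:e}
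e\leq2s<2q^{1-\delta}.
\end{equation}

(1) Suppose first that, after conjugation, $\PSL(2,r)\leq H\leq\PGL(2,r)$ with $q=r^n$. Then $r\geq p>p_0$. The set $\Sigma$ is an arc of $\PG(2,r)$, so $e\leq2(r+1)$. If $n=1$, then Proposition~\ref{prop:walk}(2) with $O=\Omega$ contradicts \eqref{eq:e}. If $n$ is even, then we may take $O=\F_{r^2}\setminus\F_r$, on which $\PSL(2,r)$ is transitive. This gives
$$
r^2-r\leq2C(\log r)^C(r+1),
$$
which is false for $r>p_0$. Hence $n\geq3$ is odd. By (F) and (A1), at most $(q-r)/2$ points of $A$ lie outside $\Omega_r$. The other points of $K$ form an arc of $\PG(2,r)$. Therefore
$$
|K|\leq\frac{q-r}{2}+r+1\leq M(q).
$$

(2) From now on, $H$ is of one of the first three types in Theorem~\ref{thm:Dickson}. If $H$ fixes a point, then $\Sigma$ lies on the tangent at that point, so $s\leq2$. If $H$ is cyclic, then $s=1$. If $H$ is dihedral, then $\Sigma$ contains at most two reflections and at most one rotation, so $s\leq3$.

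If $H$ is of the third type, then Proposition~\ref{prop:walk}(1) and \eqref{eq:e} show that there is a sign character. Thus $H\cong S_4$ and $\Sigma$ consists of transpositions. By (A3), they are the edges of a triangle-free graph on four vertices. Hence $s\leq4$, and when $s=4$ we may assume that $\Sigma$ is the set \eqref{eq:square}.

By Theorem~\ref{thm:main}, we have $|A|\leq(q+1)/2$ whenever $s\geq3$. It follows that $|K|\leq(q+7)/2$, unless $s=4$ and $|A|=(q+1)/2$, in which case $|K|=(q+9)/2$. This is sufficient if the degree of $\F_q$ over $\F_p$ has an odd prime factor. The next two steps handle the remaining values of $q$.

(3) Suppose that $|K|=(q+9)/2$. We show that $24\mid q+1$. Here $H\cong S_4$, the set $\Sigma$ is given by \eqref{eq:square}, and $|A|=(q+1)/2$.

Assume that the transpositions have fixed points. Each $\sigma\in\Sigma$ commutes with another element of $\Sigma$, which must exchange the two fixed points of $\sigma$. By (A1), at most one of these points lies in $A$. Counting now shows that each of the $(q-1)/2$ orbits of $\sigma$ of size two contains exactly one point of $A$. The stabilizer in $H$ of a fixed point of $(34)$ is cyclic, so it is generated by $(34)$. The orbit of this point can thus be identified with the set of ordered pairs of distinct elements of $\{1,2,3,4\}$. It contains the closed walk
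$$
(1,2)\xrightarrow{(23)}(1,3)\xrightarrow{(12)}(2,3)\xrightarrow{(34)}(2,4)\xrightarrow{(14)}(2,1)\xrightarrow{(12)}(1,2).
$$
The sign of $\phi$ changes at each of the five steps, which is absurd.

So the transpositions have no fixed points, and each element of $\Sigma$ exchanges $A$ with its complement. All odd permutations then do the same, so they have no fixed points. Every even permutation other than the identity is conjugate to $(12)(23)$ or $(12)(34)$, and these have no fixed points by Lemma~\ref{lem:full}. Therefore $H$ acts freely on $\Omega$, and $24\mid q+1$.

(4) Finally, suppose that $q+1$ is a power of $2$ and that $|K|\geq(q+7)/2$. We derive a contradiction. By Proposition~\ref{prop:two}, we have $s\geq3$, so $H\cong S_4$ or $H$ is dihedral.

Let $H\cong S_4$, and fix $\sigma\in\Sigma$. By Lemma~\ref{lem:S4}, exactly $(q+1)/2$ lines through $\sigma$ meet $\C$. If $\tau\in\Sigma\setminus\{\sigma\}$ overlaps $\sigma$, then $\sigma\tau$ has order $3$. Since $3\nmid q+1$, it has a fixed point, so the line joining $\sigma$ and $\tau$ meets $\C$. Only one transposition is disjoint from $\sigma$. Counting the points of $K$ along the lines through $\sigma$, we get $|K|\leq1+(q+1)/2+1$, a contradiction.

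Let $H$ be dihedral. Then $|A|=(q+1)/2$, and $\Sigma$ consists of two reflections $\alpha,\beta$ and the rotation $\zeta$ of order $2$, which is central. If $\zeta$ has two fixed points, then both $\alpha$ and $\beta$ exchange them. By (A2), neither point lies in $A$, and (A1) gives $|A|\leq(q-1)/2$. Hence $\zeta$ has no fixed point, and it exchanges $A$ with its complement.

By Lemma~\ref{lem:full}, the involutions $\zeta\alpha$ and $\zeta\beta$ have no fixed points. Since $q\equiv3\pmod4$, the elements $\zeta,\zeta\alpha,\zeta\beta$ all lie in $L$. So do $\alpha$ and $\beta$, which therefore have no fixed points and exchange $A$ with its complement. Thus $\alpha\beta$ preserves $A$.

A generator of the rotation subgroup of $H$ has no fixed point, because $\zeta$ has none. This subgroup is therefore cyclic of order dividing $q+1$, which is a power of $2$. It follows that $\zeta$ is a power of the nontrivial rotation $\alpha\beta$. Then $\zeta$ preserves $A$, and this contradiction completes the proof.
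\end{proof}

\end{document}
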